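\documentclass[preprint,amssymb,amsmath,aip,cha]{revtex4-1}
\usepackage{hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Least-action slips in oscillator networks with arbitrary topology and noise correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the probability exponent, or action, for noise-induced phase slips in synchronized Kuramoto networks by minimizing over all noise histories. Consider any connected network with minimum degree $k$, algebraic connectivity $\lambda$ and coupling $J$, and any noise correlation time $T_c$. We prove that the action equals that of one oscillator in the frozen field of its neighbors, up to a relative error of order $\epsilon=(1+JT_ck)/[\lambda(1+JT_c\lambda)]$. The error constant depends only on a stability margin of the locked state. When $\epsilon$ is large, collective slips can lower the action by a factor of order $\epsilon$, and by no more. For mean-field coupling the action is therefore asymptotically independent of system size, even for discrete frequency distributions, where linear growth had been reported. For trees we find the exact action at long correlation times, which need not be set by the edge that fails at the saddle-node bifurcation. For chains we find its scaling at all correlation times, including a regime proportional to $\sqrt{T_c}$.
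\end{abstract}

\maketitle

\begin{quotation}
Weak noise occasionally makes part of a synchronized network gain a full cycle on the rest. The probability of such a slip is set by the cheapest of many competing routes, and it is usually estimated by choosing one route in advance. Here all routes are compared at once. In well-connected networks the cheapest one moves a single oscillator, which can be identified from the synchronized state. Slowly varying noise can instead move a whole community, and one explicit parameter tells when this is possible.
\end{quotation}

\section{\label{sec:Intro}INTRODUCTION}
Power grids, Josephson arrays and many biological systems function only while their oscillating parts stay in step \cite{Arenas,Dorfler,Wiesenfeld}. The Kuramoto model (KM) is the standard description of such phase locking \cite{Kuramoto}. With noise, a locked state is metastable. It is interrupted by large fluctuations (LFs), whose probabilities are exponentially small and are governed by a least-action principle \cite{FW}.

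Hindes and Schwartz applied this principle to slips in KM networks \cite{HS}. For trees they obtained the white-noise action near the saddle-node bifurcation (SN), and located the slip at the edge that fails there. For infinite complete graphs with a continuous frequency distribution, they computed the action of single-oscillator slips to second order in the correlation time. For discrete distributions they reported an action proportional to the number of nodes. Other networks were treated numerically.

Later work gave expansions near the SN for general networks, together with a reduction to rigid subgraphs \cite{HJS}. It also gave a projection onto the direction of a known saddle \cite{HST} and an escape criterion based on linear response \cite{Tyloo}. Kramers theory has been applied to power grids \cite{Schafer}, and the white-noise problem is understood in detail for rings of identical oscillators \cite{DeVille,BMS}. Recent studies treat collective escape through mean-field reductions \cite{Ishii,Suman}. The picture of one unit escaping in a fixed field is itself not new. Besides Ref.~\onlinecite{HS}, it underlies mean-field slip rates in heterogeneous networks \cite{Kobayashi}, and it has been justified for all-to-all coupled particles with convex potentials and white noise \cite{Tugaut}. To our knowledge, however, no earlier result shows when it gives the \emph{least} action on a general graph, bounds its error at finite size, or does either for arbitrary correlation time.

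We proceed as follows. Section~\ref{sec:Model} defines the model and the local fields. Section~\ref{sec:LF} states the main result, Eq.~(\ref{Main}), which is proved in Secs.~\ref{sec:One}--\ref{sec:Least}. Complete, random, modular and tree networks are compared in Sec.~\ref{sec:Limiting}. The calculations for trees are in Sec.~\ref{sec:SM}.

\section{\label{sec:Model}PHASE-LOCKED NETWORKS WITH CORRELATED NOISE}
Consider a connected, undirected, simple graph with $N\ge2$ nodes and adjacency matrix $A$. The phases obey
\begin{align}
\label{KM}
\dot\theta_i=\omega_i+J\sum_jA_{ij}\sin(\theta_j-\theta_i)+\xi_i,\qquad
T_c\dot\xi_i=-\xi_i+\sqrt{2D}\,\eta_i ,
\end{align}
where $J>0$, $T_c\ge0$, and the $\eta_i$ are independent unit white noises. Let $k_i$ be the degrees, $k=\min_ik_i$, and $\lambda$ the smallest nonzero eigenvalue of the graph Laplacian. Fiedler's inequality \cite{Fiedler}, $\lambda\le Nk/(N-1)$, gives $\lambda\le2k$ and $\lambda\le N$.

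Write $\nu_i=\omega_i-\langle\omega\rangle$. A locked state $\phi^*$, with differences $a_{ij}=\phi_i^*-\phi_j^*$, satisfies $\nu_i=J\sum_jA_{ij}\sin a_{ij}$. The displacements $u_i=\theta_i-\langle\omega\rangle t-\phi_i^*$ obey
\begin{align}
\label{Disp}
\dot u=-F(u)+\xi,\qquad F_i(u)=J\sum_jA_{ij}\big[\sin(a_{ij}+u_i-u_j)-\sin a_{ij}\big].
\end{align}
For an edge $e=(i,j)$ we write $a_e=a_{ij}$ and $u_e=u_i-u_j$. The Euclidean norm is $|\cdot|$.

We assume only that $\phi^*$ is linearly stable apart from the uniform rotation. Equivalently, there is a \emph{stability margin} $\kappa\in(0,1]$ such that
\begin{align}
\label{Kappa}
\sum_e\cos a_e\,u_e^2\ge\kappa\sum_eu_e^2\qquad\text{for all }u.
\end{align}
If all $|a_e|\le\gamma<\pi/2$, one can take $\kappa=\cos\gamma$, but edges with $\cos a_e<0$ are allowed. Throughout, $c$ and $C$ are positive constants that may change from line to line and \emph{depend only on} $\kappa$. We write $X\asymp Y$ for $cY\le X\le CY$.

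\subsection{\label{sec:Fields}Local fields and slips}
A \emph{slip} occurs when the phase difference on some edge has moved a full cycle from its locked value, $|u_e|=2\pi$. No assumption is made about how many nodes take part.

Define the local field of node $i$ by
\begin{align}
\label{Field}
H_i\ee^{\ii\alpha_i}=J\sum_jA_{ij}\ee^{\ii a_{ij}},\qquad
w_i=\frac\pi2-|\alpha_i|=\cos^{-1}\frac{|\nu_i|}{H_i}.
\end{align}
Equation~(\ref{Kappa}), applied to a vector supported on $i$, gives $H_i\cos\alpha_i\ge\kappa Jk_i$. Hence
\begin{align}
\label{FieldBounds}
\kappa Jk_i\le H_i\le Jk_i,\qquad\cos\alpha_i\ge\kappa,\qquad\kappa\le w_i\le\pi/2 .
\end{align}
Let $m_i=k_i^{-1}\sum_jA_{ij}|u_j|$ be the mean displacement of the neighbors of $i$. By the Cauchy--Schwarz inequality, $m_i\le|u|/\sqrt k$. Since the sine has slope at most one, Eq.~(\ref{Disp}) can be written exactly as
\begin{align}
\label{Node}
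\dot u_i=-H_i\big[\sin(\alpha_i+u_i)-\sin\alpha_i\big]+H_i\beta_i(t)+\xi_i,\qquad|\beta_i|\le m_i/\kappa .
\end{align}
We will also use the following consequence of Taylor's theorem:
\begin{align}
\label{Taylor}
y\,[\sin(a+y)-\sin a]\ge(\cos a-\kappa/2)\,y^2\qquad\text{for }|y|\le\kappa .
\end{align}

\section{\label{sec:LF}LARGE-FLUCTUATION BOUNDS}
Start the network at $u=0$, with $\xi(0)=0$ if $T_c>0$. A noise history has weight $\exp\{-I[\xi]/D\}$, where \cite{Bray,HS}
\begin{align}
\label{Action}
I[\xi]=\frac14\int_0^\infty|\xi+T_c\dot\xi|^2dt=\frac14\int_0^\infty\big(|\xi|^2+T_c^2|\dot\xi|^2\big)dt=\sum_iI_i ,
\end{align}
and $I_i=I[\xi_i]$. The \emph{slip action} is
\begin{align}
S=\inf\{I[\xi]:\ \xi\text{ produces a slip}\}.
\end{align}
By large-deviation theory \cite{FW}, $S/D$ is the probability exponent for a slip within a long, fixed time window as $D\to0$. All of our results concern $S$. Subtracting the node average from $\xi$ changes no phase difference and does not increase $I$. We therefore take $\sum_i\xi_i=\sum_iu_i=0$, so that $\sum_eu_e^2\ge\lambda|u|^2$.

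We compare $S$ with a problem in one variable. For $0<w<\pi$, let $\sigma(w,\tau)$ be the infimum of $\frac14\int_0^\infty(\zeta^2+\tau^2\zeta'^2)ds$ over forces $\zeta(s)$, with $\zeta(0)=0$ if $\tau>0$, that carry the solution of
\begin{align}
\label{Scalar}
x'=\cos w-\cos x+\zeta,\qquad x(0)=-w,
\end{align}
to the unstable point $x=w$. When $\beta_i=0$, Eq.~(\ref{Node}) takes this form with $s=H_it$, $x=\pm u_i-w_i$ and $\zeta=\pm\xi_i/H_i$, where the sign is that of $\alpha_i$. The frozen-field actions are thus
\begin{align}
\label{Single}
S_i=H_i\,\sigma(w_i,H_iT_c),\qquad S_*=\min_iS_i .
\end{align}
Finally, set $g(x)=Jx(1+JT_cx)$ and
\begin{align}
\label{Eps}
\epsilon=\frac{g(k)}{k\,g(\lambda)}=\frac{1+JT_ck}{\lambda(1+JT_c\lambda)} .
\end{align}
This parameter compares the cost of moving one node against stiffness $Jk$ with that of moving $k$ nodes against stiffness $J\lambda$. It lies between $1/\lambda$ and $k/\lambda^2$, so
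\begin{align}
\label{EpsBounds}
\frac1{2N}\le\frac1{2\lambda}\le\epsilon\le\frac{2k}{\lambda^2}.
\end{align}

Our main result is the following. \emph{For every connected network, every stable locked state and every $T_c\ge0$,}
\begin{align}
\label{Main}
\boxed{\ \frac{S_*}{1+C\epsilon}\ \le\ S\ \le\ \big[1+C\min(\epsilon,1)\big]\,S_*\ }
\end{align}
\emph{Moreover, suppose that $\epsilon\le c$ and $0\le\delta\le c$. For any slip with $I\le(1+\delta)S_*$ there is a node $i$ such that, up to the time of the slip,}
\begin{align}
\label{Pattern}
S_i\le(1+\delta+C\epsilon)S_*,\qquad|u_j|\le C\sqrt{\epsilon+\delta}\quad\text{for all }j\ne i .
\end{align}
For small $\epsilon$, then, every nearly optimal slip is the slip of one oscillator, and that oscillator nearly minimizes $S_i$.

The proof uses three general features of Eq.~(\ref{Action}). Let $\chi$ be any set of components of $\xi$. First, integrating $d|\chi|^2/dt$ on both sides of $t$ gives $|\chi(t)|^2\le\int_0^\infty|\chi||\dot\chi|dt$, and so
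\begin{align}
\label{Sup}
T_c|\chi(t)|^2\le2I[\chi].
\end{align}

Second, let $\mu>0$ and $y_0\ge0$. If $y(0)=0$ and $\dot y\le-\mu(y-y_0)+|\chi|$ whenever $y>y_0$, then
\begin{align}
\label{Linear}
y(t)\le y_0+2\sqrt{\frac{I[\chi]}{\mu(1+T_c\mu)}} .
\end{align}
Indeed, $y-y_0\le\int_0^t\ee^{-\mu(t-t')}|\chi(t')|dt'$. The square of this integral is at most $2I[\chi]/\mu$ by Cauchy--Schwarz, and at most $2I[\chi]/(T_c\mu^2)$ by Eq.~(\ref{Sup}).

Third, call a force a \emph{pulse} of height $h$ and length $\ell$ if it equals $h$ for a time $\ell$ and decays at rate $1/T_c$ on both sides. Its action is
\begin{align}
\label{Pulse}
h^2(T_c/2+\ell/4).
\end{align}
By placing it late, we can make it vanish at $t=0$ at arbitrarily small extra cost.

\subsection{\label{sec:One}One oscillator}
Solutions of Eq.~(\ref{Scalar}) increase with the force, and $|\zeta|$ has the same action as $\zeta$. We may therefore assume $\zeta\ge0$ and $x\ge-w$. For every $\delta>0$,
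\begin{align}
\label{SigmaBounds}
\max\Big\{2(\sin w-w\cos w),\ \frac\tau2(1-\cos w)^2\Big\}\le\sigma(w,\tau)\le\frac12(1-\cos w+\delta)^2\Big(\tau+\frac w\delta\Big).
\end{align}
To see this, put $f=\cos x-\cos w$. The first lower bound follows by integrating $\zeta^2=(x'+f)^2\ge4x'f$. The second follows from Eq.~(\ref{Sup}), because $\zeta\ge1-\cos w$ when $x$ first reaches zero. The upper bound is the action of a pulse of height $1-\cos w+\delta$ and length $2w/\delta$, during which $x'\ge\delta$.

At $\tau=0$ the path $x'=f+\delta$ costs at most $\int_{-w}^w(f+\delta)dx$. At large $\tau$ we may take $\delta=\tau^{-1/2}$. This recovers the known limits \cite{Bray}
\begin{align}
\label{SigmaLimits}
\sigma(w,0)=2(\sin w-w\cos w),\qquad\lim_{\tau\to\infty}\frac{\sigma(w,\tau)}\tau=\frac{(1-\cos w)^2}2 .
\end{align}
Equations~(\ref{FieldBounds}) and (\ref{SigmaBounds}) also give
\begin{align}
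\label{Order}
S_i\asymp g(k_i),\qquad S_*\asymp g(k).
\end{align}

We have no closed form for $\sigma$ at intermediate $\tau$. What we need instead is that \emph{its dependence on the tilt is controlled uniformly in} $\tau$:
\begin{align}
\label{Tilt}
\sigma(v,\tau)\le\sigma(w,\tau)\le(w/v)^5\sigma(v,\tau),\qquad0<v\le w<\pi .
\end{align}
The first inequality holds because the problem with parameter $v$ has a larger drift, a higher starting point and a lower target. For the second, let $\zeta\ge0$ carry $x$ from $-v$ to $v$. Put $p=w/v$ and $z(s)=p\,x(ps)$. Since $0\le\sin(pb)\le p\sin b$ for $0\le b\le v$, we have for $|x|\le v$
\begin{align}
\cos z-\cos w=2\sin\frac{p(v+x)}2\sin\frac{p(v-x)}2\le p^2(\cos x-\cos v).
\end{align}
Thus $z'\le\cos w-\cos z+p^2\zeta(ps)$, while $z$ runs from $-w$ to $w$. By comparison, the force $p^2\zeta(ps)$ is admissible for $\sigma(w,\tau)$. Its action is $\frac14\int(p^3\zeta^2+p^5\tau^2\zeta'^2)ds$, which proves Eq.~(\ref{Tilt}).

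We now return to a node inside the network. \emph{There is $m_0>0$, depending only on $\kappa$, such that the following hold for $0<m\le m_0$.}
\begin{enumerate}
\item[(i)] \emph{If $m_i\le m$ on $[0,t_1]$, then on that interval}
\begin{align}
\label{Small}
\min(|u_i|,\kappa/2)\le Cm+C\sqrt{I_i/g(k_i)} .
\end{align}
\emph{In particular, if $|u_i|$ reaches $\kappa/2$ there, then $I_i\ge c\,g(k_i)$.}
\item[(ii)] \emph{If $m_i\le m$ on $[0,t_1]$ and $|u_i(t_1)|=\pi$, then $I_i\ge(1-Cm)S_i$.}
\item[(iii)] \emph{There is a force $\xi_i$ with $I_i\le(1+Cm)S_i$ that drives $|u_i|$ beyond $2\pi+m$, provided $m_i\le m$ at all times.}
\end{enumerate}

For (i), put $y=|u_i|$. Until $y$ first reaches $\kappa/2$, Eqs.~(\ref{FieldBounds})--(\ref{Taylor}) give $\dot y\le-\kappa H_iy/2+H_im/\kappa+|\xi_i|$. Equation~(\ref{Linear}) then gives Eq.~(\ref{Small}). The last claim follows by choosing $Cm_0\le\kappa/4$.

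For (ii), note that for $0<y\le\pi$ and either sign of $u_i$,
\begin{align}
\operatorname{sgn}(u_i)\big[\sin(\alpha_i+u_i)-\sin\alpha_i\big]&\ge\cos\alpha_i\sin y-|\sin\alpha_i|(1-\cos y)\nonumber\\
&=\cos(y-w_i)-\cos w_i .
\end{align}
Define $v$ by $\cos v=\cos w_i+m/\kappa$, so that $w_i-Cm\le v\le w_i$. In the time $s=H_it$, the variable $x=y-w_i$ obeys $x'\le\cos v-\cos x+|\xi_i|/H_i$. It starts below $-v$ and reaches $\pi-w_i\ge v$. Hence $|\xi_i|/H_i$ is admissible for $\sigma(v,H_iT_c)$, and Eq.~(\ref{Tilt}) gives $I_i\ge(v/w_i)^5S_i$.

For (iii), assume $\alpha_i\ge0$; the other case follows by reflection. Now let $\cos v=\cos w_i-m/\kappa$, so that $w_i\le v\le w_i+Cm$. If $\xi_i=H_i\zeta$, then $u_i-w_i\ge x$, where $x$ solves Eq.~(\ref{Scalar}) with parameter $v$. Take a nearly optimal $\zeta\ge0$ and add a small positive bump, so that $x$ passes $v$ at a cost below $(1+m)\sigma(v,H_iT_c)$. The drift then gives $\liminf_{s\to\infty}x\ge2\pi-v$.

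To complete the cycle, add a late pulse of unit length and height $h=2(v-w_i)+4m\le Cm$. During the pulse, $b=x-2\pi+v$ obeys $b'\ge h-|b|$. Because $1-\ee^{-1}>1/2$, it ends above $h/2$, and then $u_i>2\pi+m$. The square root of the action is a norm, and the pulse costs at most $Cm^2(1+H_iT_c)$. Equations~(\ref{SigmaBounds}) and (\ref{Tilt}) therefore give $I_i\le(1+Cm)S_i$.

\subsection{\label{sec:Rest}Response of the other oscillators}
It remains to show that the noise cannot profit by moving a node's neighbors. Linearization is not available, since any node may be far from its locked phase. Instead we use the action to count such nodes.

\emph{There are $\epsilon_0,\rho_0>0$, depending only on $\kappa$, with the following property. Suppose that $\epsilon\le\epsilon_0$, $I\le4S_*$, and $\max_j|u_j|\le3\pi$ on $[0,t_1]$. Then on that interval}
\begin{align}
\label{Coarse}
m_j\le C\sqrt\epsilon\qquad\text{for all }j .
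\end{align}
\emph{If also $\rho\equiv(I-I_i)/S_*\le\rho_0$ for some node $i$, then}
\begin{align}
\label{Fine}
|u_j|\le C\sqrt{\epsilon+\rho}<\kappa/2\quad(j\ne i),\qquad m_i\le C\big(\epsilon+\sqrt{\epsilon\rho}\,\big).
\end{align}

To prove Eq.~(\ref{Coarse}), let $[0,t_2]$ be the longest initial part of $[0,t_1]$ on which $|u|\le m_0\sqrt k$. There, all $m_j\le m_0$. Let $\mathcal B$ be the set of nodes that reach $|u_j|=\kappa/2$ by time $t_2$. By (i), each of them has $I_j\ge c\,g(k_j)\ge c\,(k_j/k)g(k)$. Since $I\le Cg(k)$,
\begin{align}
\sum_{j\in\mathcal B}k_j\le Ck .
\end{align}
So at most $Ck$ edges touch $\mathcal B$. On these edges $|u_e|\le6\pi$, and the inequality in Eq.~(\ref{Taylor}) holds up to an additive constant. On every other edge it holds as written. Using Eq.~(\ref{Kappa}),
\begin{align}
\label{Coercive}
u\cdot F(u)=J\sum_eu_e\big[\sin(a_e+u_e)-\sin a_e\big]\ge\tfrac12\kappa J\lambda|u|^2-CJk .
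\end{align}
Equation~(\ref{Linear}) now applies to $y=|u|$, with $\mu=\kappa J\lambda/2$ and $y_0=C\sqrt{k/\lambda}$. With Eqs.~(\ref{Eps}) and (\ref{EpsBounds}), it gives on $[0,t_2]$
\begin{align}
|u|\le C\sqrt{k/\lambda}+C\sqrt{g(k)/g(\lambda)}\le C\sqrt{k\epsilon}.
\end{align}
For small $\epsilon_0$ this is strictly less than $m_0\sqrt k$. Hence $t_2=t_1$, and Eq.~(\ref{Coarse}) follows.

The first part of Eq.~(\ref{Fine}) follows from Eqs.~(\ref{Small}) and (\ref{Coarse}), because $I_j\le\rho S_*$ for $j\ne i$. For the second part, measure the other nodes from their own mean: set $z_j=u_j+u_i/(N-1)$ for $j\ne i$, and $z_i=0$. Then $\sum_jz_j=0$ and $z\cdot\dot z=z\cdot(\xi-F(u))$. On edges not touching $i$ we have $z_e=u_e$ and $|z_e|\le\kappa$. Each edge touching $i$ contributes a force of size at most $2J$. Therefore
\begin{align}
z\cdot F(u)&\ge J\sum_{e\not\ni i}(\cos a_e-\kappa/2)z_e^2-2J\sqrt{k_i}\,|z|\nonumber\\
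&\ge J(\kappa\lambda/2-1)|z|^2-2J\sqrt{k_i}\,|z| .
\end{align}
In the second line we restored the edges at $i$, whose terms sum to at most $|z|^2$, and used Eq.~(\ref{Kappa}). For small $\epsilon_0$, Eq.~(\ref{EpsBounds}) gives $\kappa\lambda/2-1\ge\kappa\lambda/4$. Since $z_i=0$, only the noise on the other nodes acts on $|z|$. Equation~(\ref{Linear}) yields
\begin{align}
|z|\le C\sqrt{k_i}/\lambda+C\sqrt{\rho S_*/g(\lambda)}\le C\sqrt{k_i}\,\big(\epsilon+\sqrt{\epsilon\rho}\,\big).
\end{align}
Finally, $m_i\le|z|/\sqrt{k_i}+3\pi/(N-1)$ and $1/N\le2\epsilon$, which completes Eq.~(\ref{Fine}).

\subsection{\label{sec:Least}Least action}
\emph{Lower bound for small $\epsilon$.} Take any slip with $I\le(1+\delta)S_*$, where $\epsilon$ and $\delta$ are small. By the time of the slip, some node has reached $|u_i|=\pi$. Let $i$ be the first to do so, at time $t_1$. Equation~(\ref{Coarse}) and (ii) give $I_i\ge(1-C\sqrt\epsilon)S_i$. Consequently $S_i\le2S_*$ and $\rho\le\delta+C\sqrt\epsilon\le\rho_0$. We can now apply (ii) again, with the sharper bound in Eq.~(\ref{Fine}):
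\begin{align}
\label{Budget}
I=I_i+\rho S_*\ge S_i+\big[\rho-C\epsilon-C\sqrt{\epsilon\rho}\,\big]S_*\ge S_i+\big(\rho/2-C\epsilon\big)S_* .
\end{align}
Hence $S\ge(1-C\epsilon)S_*$. Equation~(\ref{Budget}) also gives $S_i\le(1+\delta+C\epsilon)S_*$ and $\rho\le2\delta+C\epsilon$. Equation~(\ref{Fine}) remains valid until some node reaches $3\pi$. That node can only be $i$, and by then the slip has occurred. This proves Eq.~(\ref{Pattern}).

\emph{Upper bound for small $\epsilon$.} Choose $i$ with $S_i=S_*$. Apply the force in (iii) to $i$, and set $\xi_j=-\xi_i/(N-1)$ for $j\ne i$. As long as $I_i\le2S_*$, we have $I\le4S_*$ and $\rho\le2/(N-1)\le8\epsilon$. Equation~(\ref{Fine}) then gives $m_i\le C_1\epsilon$ until some node reaches $3\pi$, with $C_1$ independent of the parameter $m$ in (iii). Take $m=C_1\epsilon$. For small $\epsilon$ this is consistent with $m\le m_0$ and $I_i\le2S_*$.

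If some node reaches $3\pi$, a slip has occurred, as above. Otherwise $m_i\le m$ at all times, so $|u_i|$ exceeds $2\pi+m$ at some time. At that time some neighbor has $|u_j|\le m$, and again a slip has occurred. Thus $S\le I_iN/(N-1)\le(1+C\epsilon)S_*$.

\emph{Upper bound for all $\epsilon$.} Turn a node of degree $k$ through $2\pi$ relative to all the others, following a fixed smooth profile stretched over a time $t_0=T_c+1/(Jk)$. The required force $\xi=\dot u+F(u)$ vanishes before and after the turn. During the turn, $|\xi|\le CJk$ and $|\dot\xi|\le CJk/t_0$. Hence $S\le C(Jk)^2t_0=Cg(k)\le CS_*$.

\emph{Lower bound for all $\epsilon$.} Suppose that $I\le c_1g(k)/(1+\epsilon)$. Until some $|u_j|$ reaches $\kappa/2$, Eq.~(\ref{Coercive}) holds without its last term. Equation~(\ref{Linear}) gives $|u|^2\le CI/g(\lambda)\le Cc_1k$, so all $m_j\le C\sqrt{c_1}$. For small $c_1$, Eq.~(\ref{Small}) then shows that no node reaches $\kappa/2$, and there is no slip. Hence $S\ge cS_*/(1+\epsilon)$.

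The first two bounds prove Eq.~(\ref{Main}) for $\epsilon\le c$, and the last two prove it for $\epsilon>c$.

\subsection{\label{sec:Limiting}Limiting cases}
By Eq.~(\ref{SigmaLimits}), the frozen-field actions are explicit at both ends of the range of $T_c$:
\begin{align}
S_i\big|_{T_c=0}=2\sqrt{H_i^2-\nu_i^2}-2|\nu_i|\cos^{-1}\frac{|\nu_i|}{H_i},\qquad
\lim_{T_c\to\infty}\frac{S_i}{T_c}=\frac{(H_i-|\nu_i|)^2}2 .
\end{align}
The vulnerable node is selected by its field as well as its frequency, so it need not lie at the edge of the frequency distribution. The law $S\approx S_*$ holds for white noise when $\lambda\gg1$, and for all $T_c$ at once when $\lambda\gg\sqrt k$. Neither condition requires a dense network. For example, large random $k$-regular graphs have $\lambda\ge k-2\sqrt{k-1}-o(1)$ with high probability \cite{Friedman}. At fixed $\kappa$ their relative error is $\mathcal O(1/k)$, uniformly in $N$ and $T_c$.

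For complete graphs, make the usual replacement $J\to J/N$. Here $k=N-1$ and $\lambda=N$, so $\epsilon\le1/N$. Choose the origin of phase so that $R=N^{-1}\sum_j\ee^{\ii\phi_j^*}$ is positive. Then $H_i\ee^{\ii\alpha_i}=JR\,\ee^{\ii\phi_i^*}-J/N$. The definition of $\sigma$ implies $\sigma(w,\tau)\le\sigma(w,p\tau)\le p^2\sigma(w,\tau)$ for $p\ge1$. Together with Eqs.~(\ref{Main}) and (\ref{Tilt}), this gives at fixed $\kappa$
\begin{align}
\label{CG}
S=JR\;\sigma\Big(\cos^{-1}\frac{\max_i|\nu_i|}{JR},\,JRT_c\Big)\big[1+\mathcal O(1/N)\big].
\end{align}
At $T_c=0$ the leading term is the single-oscillator action of Ref.~\onlinecite{HS}. Equation~(\ref{CG}) shows that this is the global minimum to leading order, and extends it to all $T_c$.

Equation~(\ref{CG}) also covers discrete distributions. Let each frequency class hold a fixed fraction of the nodes at a common phase. The Jacobian eigenvalues are then $-JR\cos\phi_i^*$, for modes within a class, and those of a fixed matrix that couples the classes. For a stable state, $\kappa$ is therefore independent of $N$, and \emph{the slip action tends to a constant as $N\to\infty$}. The linear growth reported in Ref.~\onlinecite{HS} describes slips of whole classes, which are not the most probable slips at large $N$.

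For instance, take two equal classes with frequencies $\pm1/2$ and phases $\pm\varphi$, where $J\sin2\varphi=1$ and $\varphi<\pi/4$. For white noise, the limit of $S$ and the potential barrier for a class slip are, respectively,
\begin{align}
J\cos\varphi\,\big[2\cos\varphi-(\pi-2\varphi)\sin\varphi\big],\qquad
\frac{NJ}4\big[2\cos2\varphi-(\pi-4\varphi)\sin2\varphi\big].
\end{align}
At $J=1.05$, the value used for this example in Ref.~\onlinecite{HS}, they are about $0.43$ and $0.0052N$.

Collective slips can win in modular networks. Join two complete graphs of $n$ identical, in-phase oscillators so that every node has $d\le n/2$ neighbors in the other group. Then $\kappa=1$ and $k=n-1+d$. The mode that separates the groups has Laplacian eigenvalue $2d$, and all other nonuniform modes have eigenvalue at least $n$. Thus $\lambda=2d$.

Apply forces $\pm\chi/2$ to the nodes of the two groups. Their phase difference obeys $\dot\psi=-J\lambda\sin\psi+\chi$, and $I=nI[\chi]/2$. A pulse of height $2J\lambda$ and length $2\pi/(J\lambda)$ produces a slip, so $S\le Cn\,g(\lambda)\le CS_*/\epsilon$. With Eq.~(\ref{Main}),
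\begin{align}
S\asymp\frac{S_*}{1+\epsilon}\qquad\text{for all }n,\ d\text{ and }T_c .
\end{align}
\emph{The lower bound in Eq.~(\ref{Main}) is therefore sharp up to a constant factor, and the scale $\lambda\sim\sqrt k$ cannot be lowered.} If $1\ll d\ll\sqrt n$, white noise slips one oscillator. In the same network with $JT_c\gg d/n$, slipping a whole community is far cheaper than $S_*$.

Trees have $k=1$ and $\epsilon\ge1/4$, so they need a separate analysis. Removing an edge $e$ splits a tree into parts $\mathcal P_e$ and $\mathcal M_e$, and the edge carries a load $\Phi_e=|\sum_{i\in\mathcal P_e}\nu_i|$. The SN occurs at $J=\max_e\Phi_e$ \cite{Dekker}. We prove in Sec.~\ref{sec:SM} that \emph{for every tree with a stable locked state,}
\begin{align}
\label{Tree}
\lim_{T_c\to\infty}\frac S{T_c}=\min_e\frac{N(J-\Phi_e)^2}{2|\mathcal P_e||\mathcal M_e|},
\end{align}
\emph{and that for every such chain and every $T_c\ge0$,}
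\begin{align}
\label{Chain}
S\asymp J\Big(1+\sqrt{JT_c}+\frac{JT_c}N\Big).
\end{align}

The minimum in Eq.~(\ref{Tree}) need not be attained at the SN edge. Take a chain of even length with $\nu_1=-\nu_2=J/2$ and all other $\nu_i=0$. The SN edge is the first one, and its term exceeds $J^2/8$. The unloaded middle edge gives $2J^2/N$, which is smaller for $N\ge16$.

These results also test the reduction to two rigid subgraphs, introduced for inertial oscillators in Ref.~\onlinecite{HJS}. Applied to Eq.~(\ref{KM}) and an edge $e$, it gives the action $J\sigma\big(\cos^{-1}(\Phi_e/J),\,JT_cN/|\mathcal P_e||\mathcal M_e|\big)$. By Eq.~(\ref{Tree}), this is asymptotically exact as $T_c\to\infty$, provided one minimizes over edges. For a chain, however, its minimum is of order $J(1+JT_c/N)$. It misses the middle term of Eq.~(\ref{Chain}), and is too small by a factor of order $\sqrt N$ when $JT_c\sim N$.

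\section{\label{sec:Conclusion}CONCLUSION}
Predicting a rare slip requires comparing every way in which noise can unlock a network. We have made this comparison for Kuramoto networks with arbitrary topology, frequencies and noise correlation time. When $\epsilon$ is small, the $N$-dimensional least-action problem reduces to one variable, with a controlled error and a rule for which node slips. When $\epsilon$ is large, collective routes can reduce the action, but at most by a factor of order $\epsilon$. On complete graphs, discrete and continuous frequency distributions obey the same law. In modular networks and trees, the correlation time can change which route is cheapest.

Our constants are not optimized, and they deteriorate as $\kappa\to0$, where expansions about the SN \cite{HS,HJS} are the appropriate tool. We have treated exponents and not rate prefactors. For lattices and other networks with small $\lambda$, Eq.~(\ref{Main}) leaves a wide interval, which a local measure of connectivity might narrow. Extensions to inertia and to spatially correlated noise remain open.

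\section{\label{sec:SM}SUPPLEMENTARY MATERIAL}
Here we prove Eqs.~(\ref{Tree}) and (\ref{Chain}). On a tree the $u_e$ are independent coordinates, so Eq.~(\ref{Kappa}) means $\cos a_e\ge\kappa$ for every edge. Orient each edge from $\mathcal P_e$ to $\mathcal M_e$ so that $0\le a_e<\pi/2$ modulo $2\pi$. Then $\Phi_e=J\sin a_e$. The excess flow on the edge is
\begin{align}
q_e=J\sin(a_e+u_e)-\Phi_e=\sum_{i\in\mathcal P_e}F_i=-\sum_{i\in\mathcal M_e}F_i .
\end{align}
By Cauchy--Schwarz,
\begin{align}
\label{Cut}
|F|^2\ge\Gamma_eq_e^2,\qquad\Gamma_e=\frac N{|\mathcal P_e||\mathcal M_e|}\ge\frac4N .
\end{align}
For $T_c>0$, differentiating Eq.~(\ref{Disp}) gives
\begin{align}
\label{Velocity}
\ddot u=-L(u)\dot u+\dot\xi,\qquad\dot u(0)=0,
\end{align}
where $L(u)$ is the Laplacian with weights $J\cos(a_e+u_e)$.

\emph{Trees, lower bound.} Fix $\delta>0$ with all $a_e<\pi/2-\delta$. Before a slip, there is a first time at which $|a_e+u_e|=\pi/2-\delta$ for some edge $e$. Until then, $L(u)\ge\mu\equiv J\lambda\sin\delta$ on vectors with zero sum. Equation~(\ref{Velocity}) gives $|\dot u|^2\le\int|\dot\xi|^2dt/(2\mu)\le2I/(\mu T_c^2)$. At that first time $|q_e|\ge J\cos\delta-\Phi_e$. Since $F=\xi-\dot u$, Eqs.~(\ref{Sup}) and (\ref{Cut}) give
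\begin{align}
\sqrt{\Gamma_e}\,(J\cos\delta-\Phi_e)\le|F|\le\sqrt{2I/T_c}\,\big[1+(\mu T_c)^{-1/2}\big].
\end{align}
Minimize the left side over edges, then let $T_c\to\infty$ and $\delta\to0$.

\emph{Trees, upper bound.} Apply the force $\chi/|\mathcal P_e|$ on $\mathcal P_e$ and $-\chi/|\mathcal M_e|$ on $\mathcal M_e$, so that $I=\Gamma_eI[\chi]$. Let $\chi$ be a pulse of height $J-\Phi_e+\delta$. During the pulse, the difference between the mean displacements of the two parts grows at the rate $\Gamma_e(\chi-q_e)\ge\Gamma_e\delta$. Without a slip, this difference stays below $2\pi N$ in magnitude. A pulse length independent of $T_c$ therefore forces a slip. Equation~(\ref{Pulse}) gives $\limsup S/T_c\le\Gamma_e(J-\Phi_e+\delta)^2/2$, which proves Eq.~(\ref{Tree}).

\emph{Chains, lower bound.} Stop at the first time that some $|u_e|=\kappa/2$. Until then all weights of $L(u)$ lie in $[\kappa J/2,J]$, so at that time $|q_e|\ge\kappa^2J/4$. The potential $V=\sum_e\int_0^{u_e}q_e\,du_e$ satisfies $V\ge|q|^2/(2J)$ and
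\begin{align}
\dot V=(\xi-\dot u)\cdot\dot u\le|\xi|^2/4 .
\end{align}
It follows that $|q|^2\le2JI$ and, since $V\ge0$, that $\int|\dot u|^2dt\le\int|\xi|^2dt$. Because $L(u)\ge0$, Eq.~(\ref{Velocity}) gives $T_c|\dot u|^2\le2T_c\int|\dot u||\dot\xi|dt\le4I$. With Eq.~(\ref{Sup}), we obtain
\begin{align}
\label{TwoNorms}
|q|^2\le2JI,\qquad T_c|F|^2\le12I .
\end{align}
Now number and orient the edges along the chain, so that $F_j=q_j-q_{j-1}$ with $q_0=q_N=0$. Then $2q_e^2\le\sum_j|q_j^2-q_{j-1}^2|\le2|q||F|$. Thus $q_e^2$ is at most each of $|q|^2$, $|q||F|$ and $N|F|^2/4$. By Eq.~(\ref{TwoNorms}), these three bounds give $I\ge cJ$, $I\ge cJ\sqrt{JT_c}$ and $I\ge cJ^2T_c/N$.

\emph{Chains, upper bound.} Take two adjacent blocks of $n\le N/2$ nodes, and apply pulses of height $\pm5J/n$ to their nodes. Each block has at most two boundary edges, with $|q_e|\le2J$ on each. The block means therefore separate at a rate of at least $2J/n$. Without a slip they differ by less than $2\pi n$, so a pulse length $2\pi n^2/J$ forces a slip. Equation~(\ref{Pulse}) gives
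\begin{align}
S\le25\,\big(J^2T_c/n+\pi Jn\big).
\end{align}
Choosing the allowed $n$ nearest to $\sqrt{JT_c}$ proves Eq.~(\ref{Chain}).

\end{document}
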